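# Two-Sided Tail Bounds for Arbitrary Probabilistic Recurrence Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The running time $T$ of a recursive randomized algorithm is commonly described by a probabilistic recurrence relation (PRR). The general methods for bounding $\Pr[T>t]$, Karp's cookbook and exponential supermartingales, do not tell whether their answer is tight for the given recurrence. Matching lower bounds have come from separate analyses of particular families of recurrences.

We give two-sided bounds that assume nothing about the form of the split distribution. Condition each step of toll $a$ on the worst $e^{-\theta a}$ fraction of its outcomes, and let $M$ be the resulting expected cost. Under a monotonicity condition of Karp's type, we prove that for all $t\ge0$,
$$(1-t/M)\,e^{-\theta t}\ \le\ \Pr[T>t]\ \le\ e^{-\theta(t-M)} .$$
Tail analysis thus reduces to expectation analysis, for any number of recursive calls and any number of parameters. A companion theorem covers parallel recurrences. Without monotonicity, we prove that the exponential form of Markov's inequality is complete for bounded branching. It certifies every true high-probability bound after enlarging the threshold by a constant factor, also for deviations from the mean. We derive a closed form in the style of Akra and Bazzi, and we obtain tight tails for the span of QuickSort and for the recurrence of Seidel's linear programming algorithm.

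## 1 Introduction

A PRR records the cost of one step of a randomized algorithm and the distribution of the subproblems that the step creates. Its expected cost obeys a linear recurrence, for which good tools exist. Its tail is much less understood.

Karp's cookbook [12] bounds the tail by solving a deterministic recurrence. It uses only expectations, so it can be far from the truth for a given distribution. Sun, Fu, Chatterjee and Goharshady [22] get sharper bounds by synthesizing exponential supermartingales, for discrete or piecewise uniform splits and at most two calls. They name tight tail bounds for a wide class of PRRs as a major open problem. Neither method yields a lower bound for the given recurrence. It was also not known whether exponential supermartingales can reach the right answer in general.

We address both issues for PRRs with arbitrary instances and arbitrary discrete step distributions. Our contributions are as follows.

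- **A two-sided cookbook.** We define a tilted expected cost $M=M_\theta$. If tolls are deterministic, $M_\theta$ is finite and monotone, and $\theta M\ge\ln4$, then
$$\Pr[T>2M]\ \le\ e^{-\theta M}\ \le\ \Pr[T>M/2].$$
So one expectation recurrence locates the quantiles of $T$ within a factor 2. Random tolls are covered as well (Theorem 1).
- **Parallel recurrences.** The same rule bounds the span from both sides, up to a factor that is linear in the input size for divide-and-conquer (Theorem 2). Karp left this type of recurrence open, and later work [13, 23] gave upper bounds.
- **Completeness of Markov's inequality.** For bounded branching, and with no monotonicity or regularity, a polynomially small tail bound that holds for all inputs implies a matching bound on exponential moments (Theorem 3).
- **A closed form.** One integral and one minimum bound the tail in terms of the largest subproblem (Theorem 4). Section 6 applies the results to five recurrences.

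Theorem 1 needs monotonicity, and Theorem 3 needs the probability to be polynomially small. We show by examples that neither condition can be dropped. The closed form is valid for every split distribution, but its two sides need not always match. We prove theorems and do not present an implementation.

## 2 Preliminaries

A *discrete probability distribution* (DPD) is a probability distribution on a countable set. We use two classical inequalities.

- Markov's inequality: $\Pr[X\ge t]\le e^{-\theta t}\,\mathbb E[e^{\theta X}]$ for $\theta>0$.
- Cantelli's inequality: if $Y$ has mean $0$ and variance at most $v$, then $\Pr[Y>-t]\ge t^2/(t^2+v)$ for $t>0$.

We write $f\asymp g$ if $f/g$ lies between two positive constants, $f\ll g$ if $f/g\to0$, and $\ln^{(j)}$ for the $j$-fold logarithm.

### 2.1 Probabilistic Recurrence Relations

A *PRR* consists of a countable set $Z$ of *instances* and, for each $z\in Z$, a DPD $\nu_z$ over *outcomes* $(S;z_1,\dots,z_\ell)$. Here $S\ge0$ is the *toll*, and $z_1,\dots,z_\ell\in Z$ are the *calls*, with $\ell\ge0$. To run $z$, we draw an outcome, pay $S$, and run the calls independently.

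This generates a random *recursion tree*. The *cost* $T_z\in[0,\infty]$ is the sum of its tolls, and $\mu(z):=\mathbb E[T_z]$. The *$k$-truncated tree* discards all calls of depth at least $k$. It is finite, and its cost increases to $T_z$ as $k\to\infty$.

An instance may be a size, a tuple of parameters, a procedure name with its arguments, or the entire input. The model therefore contains the language of [22], mutual recursion, and splits that depend on more than the size.

A PRR is *size-based* if its instances are integers $n\ge0$ and there is a threshold $c_p\ge1$ with the following properties. A size $n<c_p$ has toll $a(n)=0$ and no calls. A size $n\ge c_p$ has a deterministic toll $a(n)>0$ and random calls $h_i(n)\le n$.

**Example 1 (QuickSelect and QuickSort).** Let $c_p=2$ and $a(n)=n$, and let $i$ be uniform on $\{0,\dots,n-1\}$. The QuickSelect recurrence has the single call $\max\{i,n-1-i\}$. The QuickSort recurrence has the two calls $i$ and $n-1-i$. ∎

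The problem we study is to bound the *rate* $I(t):=-\ln\Pr[T_z>t]$ from above and from below, uniformly in $z$ and $t$.

## 3 Two-Sided Tail Bounds via Tilted Expectations

The idea is to let an adversary bias each step, by an amount proportional to the toll of that step.

Fix $\theta>0$. A *tilt* at $z$ is a DPD $\rho$ over outcomes such that
$$\rho(\omega)\le e^{\theta S(\omega)}\,\nu_z(\omega)\qquad\text{for all outcomes }\omega .$$
For $u:Z\to[0,\infty]$ define
$$(\mathsf B u)(z):=\sup_{\rho\text{ a tilt at }z}\ \mathbb E_\rho\Big[S+\sum_i u(z_i)\Big],\qquad M_\theta:=\lim_{k\to\infty}\mathsf B^k0 .\tag{1}$$
By monotone convergence, $M_\theta$ is the least solution of $u=\mathsf Bu$. For a deterministic toll $a$, the supremum in (1) is the mean over the worst $e^{-\theta a}$ fraction of the outcomes. The same definition at $\theta=0$ gives $\mu$.

A function $u$ is *monotone* if $\sum_iu(z_i)\le u(z)$ for every $z$ and every outcome in the support of $\nu_z$. Karp's theorem for several calls [12, Theorem 1.5] assumes that $\mu$ is monotone.

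A *certificate* is a monotone function $u:Z\to[0,\infty)$ with $\mathsf Bu\le u$. Every certificate satisfies $M_\theta\le u$. If $M_\theta$ is finite and monotone, it is itself a certificate.

The tolls have *spread* $s$ if each instance $z$ has a number $a(z)\ge0$ with $a(z)\le S\le a(z)+s$ almost surely. Deterministic tolls have spread $0$.

**Theorem 1.** *Let $u$ be a certificate for $\theta>0$. For every instance $z$ and every $t\ge0$,*
$$\Pr[T_z\ge t]\le e^{-\theta(t-u(z))}.\tag{2}$$
*If the tolls have spread $s$ and $t<M_\theta(z)$, then*
$$\Pr[T_z>t]\ge\frac{M_\theta(z)-t}{u(z)+s}\;e^{-\theta(t+s)}.\tag{3}$$

The upper bound rests on the following lemma, which turns linear constraints into an exponential one.

**Lemma 1.** *Let $S\ge0$ and $X\le S$ be random variables under a DPD $\nu$, with $X$ bounded below. Suppose that $\mathbb E_\rho[X]\le0$ for every DPD $\rho\le e^{\theta S}\nu$. Then $\mathbb E_\nu[e^{\theta X}]\le1$.*

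*Proof.* If $S=0$ almost surely, then $X\le0$ and the claim is clear. Otherwise the measure $\nu':=e^{\theta S}\nu$ has mass greater than $1$. We have $\nu'(X>0)\le1$, since otherwise some admissible $\rho$ would be supported on $\{X>0\}$. So we can define a finite $\xi\ge0$ by
$$-\xi:=\inf\{x:\nu'(X>x)\le1\}.$$

For every $\varepsilon>0$ we have $\nu'(X>-\xi)\le1<\nu'(X>-\xi-\varepsilon)$. Hence some admissible $\rho$ equals $\nu'$ on $\{X>-\xi\}$ and has the rest of its mass on $\{-\xi-\varepsilon<X\le-\xi\}$. For this $\rho$,
$$0\ge\mathbb E_\rho[X]\ge-\xi-\varepsilon+\mathbb E_\nu[e^{\theta S}(X+\xi)_+].$$
Letting $\varepsilon\to0$ gives
$$\mathbb E_\nu[e^{\theta S}(X+\xi)_+]\le\xi.\tag{4}$$

Put $\varphi(y):=(1-e^{-\theta y})/y$ and $\varphi(0):=\theta$. This function decreases on $[0,\infty)$. If $X>-\xi$, then convexity and $X\le S$ give
$$\frac{e^{\theta X}-e^{-\theta\xi}}{X+\xi}\le\frac{e^{\theta S}-e^{-\theta\xi}}{S+\xi}=e^{\theta S}\varphi(S+\xi)\le e^{\theta S}\varphi(\xi).$$
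So in all cases $e^{\theta X}\le e^{-\theta\xi}+\varphi(\xi)\,e^{\theta S}(X+\xi)_+$. By (4), $\mathbb E_\nu[e^{\theta X}]\le e^{-\theta\xi}+\xi\varphi(\xi)=1$. ∎

*Proof of Theorem 1.* **Upper bound.** Let $X:=S+\sum_iu(z_i)-u(z)$. Monotonicity gives $X\le S$, and $\mathsf Bu\le u$ gives $\mathbb E_\rho[X]\le0$ for every tilt. By Lemma 1,
$$\mathbb E\Big[\exp\Big(\theta S+\theta\sum_iu(z_i)\Big)\Big]\le e^{\theta u(z)}.$$
By induction on $k$, the cost $T^{(k)}_z$ of the $k$-truncated tree satisfies $\mathbb E[e^{\theta T_z^{(k)}}]\le e^{\theta u(z)}$. Let $k\to\infty$ and apply Markov's inequality.

**Lower bound.** Put $u_j:=\mathsf B^j0\le u$, and fix $k$ and $\varepsilon\in(0,1)$. Define a law $Q$ on $k$-truncated trees as follows. A call on $y$ at depth $j<k$ uses a tilt that attains the supremum defining $u_{k-j}(y)$ up to a factor $1-\varepsilon$. By induction on the number of remaining levels,
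$$\mathbb E_Q[T_z^{(k)}]\ge(1-\varepsilon)^ku_k(z),$$
and the $Q$-expected cost of any call on $y$ is at most $u(y)$.

Execute the calls one at a time in depth-first order. Initially and after each step, let $C$ be the toll paid so far and let $y$ be the next pending call. Stop as soon as $C+a(y)>t$, where $a(y)$ counts as $0$ if no call is pending. Let $A$ be the event that we stop.

Outside $A$ the total cost is at most $t$. On $A$ we have $C\le t+s$ at the moment of stopping, because the last step, if there was one, began below the stopping level. By monotonicity, the $u$-values of the pending calls always sum to at most $u(z)$. Therefore
$$\mathbb E_Q[T_z^{(k)}]\le t+Q(A)\,\big(s+u(z)\big).\tag{5}$$

The event $A$ is a disjoint union of finite histories, and each of them forces $T_z>t$. The tolls in such a history sum to $C\le t+s$. By the definition of a tilt, its $Q$-probability is at most $e^{\theta(t+s)}$ times its true probability. Thus $\Pr[T_z>t]\ge e^{-\theta(t+s)}Q(A)$. Combine this with (5), let $\varepsilon\to0$, and then let $k\to\infty$. ∎

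Taking $u=M_\theta$ and $s=0$ gives the statement announced in the abstract.

**Corollary 1.** *Suppose that the tolls are deterministic and that $M_\theta$ is finite and monotone. If $M:=M_\theta(z)>0$, then for all $t\ge0$,*
$$(1-t/M)\,e^{-\theta t}\le\Pr[T_z>t]\le e^{-\theta(t-M)}.$$
*In particular, if $\theta M\ge\ln4$, then $\Pr[T_z>2M]\le e^{-\theta M}\le\Pr[T_z>M/2]$.*

Consider a size-based PRR with finitely many outcomes per step and strictly decreasing sizes. For $n\ge c_p$, the function $\theta\mapsto\theta M_\theta(n)$ is continuous and increases from $0$ to $\infty$. So if $M_\theta$ is monotone for all $\theta$, the corollary covers every probability level up to $1/4$.

The corollary can also give the leading constant of the rate. Suppose that it applies at $\theta_1$ and $\theta_2$, with $M_{\theta_1}(z)\le\eta t$ and $M_{\theta_2}(z)\ge2t$. Then
$$(1-\eta)\,\theta_1t\le I(t)\le\theta_2t+\ln2 .$$
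When $M_\theta$ grows rapidly in $\theta$, we can take $\eta\to0$ and $\theta_2/\theta_1\to1$.

Monotonicity can often be read off from the recurrence.

**Proposition 1.** *Consider a size-based PRR with $r$ calls per step. Let $w>0$ be a function such that $a$ and $a/w$ are non-decreasing and $\sum_iw(h_i(n))\le w(n)$. Suppose that for each $n\ge c_p$, the calls $h=h(n)$ and $h'=h(n+1)$ can be coupled so that for all $i$,*
$$h_i'\ge h_i\qquad\text{and}\qquad\frac{\mathbb E[w(h_i')\mid h]}{w(n+1)}\ge\frac{w(h_i)}{w(n)}.$$
*Then $M_\theta/w$ is non-decreasing and $M_\theta$ is monotone.*

*Proof.* Suppose that $u/w$ is non-negative and non-decreasing. Take a tilt at $n\ge c_p$, and apply its density, a function of $h$, to the coupled pair. Since $a(n)\le a(n+1)$, the resulting law of $h'$ is a tilt at $n+1$. Moreover,
$$\frac{\mathbb E[u(h_i')\mid h]}{w(n+1)}\ge\frac{u(h_i)}{w(h_i)}\cdot\frac{\mathbb E[w(h_i')\mid h]}{w(n+1)}\ge\frac{u(h_i)}{w(n)}.$$
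As $\mathsf Bu$ vanishes below $c_p$, it follows that $\mathsf Bu/w$ is non-decreasing. By induction, so is $M_\theta/w$. Finally,
$$\sum_iM_\theta(h_i)\le\frac{M_\theta(n)}{w(n)}\sum_iw(h_i)\le M_\theta(n).\qquad∎$$

With $w=1$, the proposition covers every single-call recurrence whose toll is non-decreasing and whose call is stochastically non-decreasing in $n$. QuickSelect is an example. For QuickSort take $w(n)=n+1$, and obtain $h'$ by adding $1$ to one part, choosing $h_i$ with probability $(h_i+1)/(n+1)$.

**Example 2 (Coupon collector).** This recurrence is beyond the approach of [22]. With $m$ out of $n$ coupons missing, we pay $1$ and call $m-1$ with probability $m/n$, and $m$ otherwise. Let $e^{-\theta}=1-\lambda/n$ with $0<\lambda<1$. Every tilt calls $m-1$ with probability at least $(m-\lambda)/(n-\lambda)$. So
$$u(m)=\sum_{j=1}^m\frac{n-\lambda}{j-\lambda}$$
is a certificate, and $u(n)\le nH_n+n/(1-\lambda)$, where $H_n$ is the harmonic number. For $\alpha>1$ take $\lambda=1-\alpha^{-1/2}$. Since $\theta\ge\lambda/n$, (2) gives $\Pr[T\ge nH_n+\alpha n]\le e^{-(\sqrt\alpha-1)^2}$. ∎

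**Example 3 (Monotonicity is needed).** Let the root pay $1$ and, with probability $1/K$, call a leaf of toll $K\ge3$. Then $M_1=1+e$ at the root, while $\Pr[T>K]=1/K$. So for large $K$, (2) fails with $u=M_1$. ∎

**Remark 1 (Unbounded tolls).** Capping all tolls at $s$ does not increase the cost and does not change the event $\{T_z\ge s\}$. Suppose that the capped PRR has a finite monotone $M_\theta$ with $M_\theta(z)=s/2$. Then Theorem 1 gives, for the original PRR,
$$\Pr[T_z\ge s]\le e^{-\theta s/2}\qquad\text{and}\qquad\Pr[T_z>s/4]\ge\tfrac16e^{-5\theta s/4}.$$

**Remark 2 (Partial information).** Suppose that the tolls $a(n)$ are known, that sizes strictly decrease, and that the split at size $n$ is only known to lie in some class. The class might prescribe a mean, or a mean and a variance. Add a supremum over the class to (1). If the solution $u$ is finite and monotone, it is a certificate for every algorithm that obeys the constraint. Choosing nearly maximizing laws, size by size, gives one such PRR with $M_\theta\ge(1-\varepsilon)u$. By (3), the bound (2) is then optimal for the class, up to constant factors in the threshold and the exponent.

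### 3.1 Parallel Recurrences

When the calls run in parallel, the relevant quantity is the *span* $T_z^{\max}$, the supremum of the total toll along a path from the root. In this subsection, replace $\sum_iu(z_i)$ by $\max_iu(z_i)$ in (1) and in the definition of monotonicity. An empty maximum is $0$.

**Theorem 2.** *Let $u$ be a certificate in this sense. Let $w:Z\to[1,\infty)$ satisfy $\sum_iw(z_i)\le w(z)$ for all outcomes. Then*
$$\Pr[T_z^{\max}\ge t]\le w(z)\,e^{-\theta(t-u(z))}.$$
*Moreover, the lower bound (3) holds for $T_z^{\max}$ under the same conditions as in Theorem 1.*

*Proof.* We show $\mathbb E[e^{\theta T_z^{\max}}]\le w(z)e^{\theta u(z)}$ by induction over truncated trees. Given an outcome with at least one call, the induction hypothesis yields
$$\mathbb E\big[e^{\theta\max_iT_{z_i}^{\max}}\big]\le\sum_iw(z_i)e^{\theta u(z_i)}\le w(z)\,e^{\theta\max_iu(z_i)}.$$
The resulting inequality also holds without calls, because $w\ge1$. Now apply Lemma 1 to $X=S+\max_iu(z_i)-u(z)$.

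For the lower bound, repeat the proof of (3), but after a step at depth $j$ keep only a call that maximizes $u_{k-j-1}$. At most one call is pending, its $u$-value is at most $u(z)$, and the tolls paid lie on one path. The rest of that proof is unchanged. ∎

If the sizes of the calls sum to at most $n-1$ and there are two calls, we can take $w(n)=n+1$. The factor $w$ then changes the rate by only $\ln(n+1)$.

## 4 Completeness of Markov's Inequality

We now drop monotonicity. The proof rule behind [22, 24] looks for $\theta$ and $f\ge0$ with
$$\mathbb E\Big[\exp\Big(\theta S+\theta\sum_if(z_i)\Big)\Big]\le e^{\theta f(z)}\quad\text{for all }z,\tag{6}$$
and concludes that $\Pr[T_z\ge t]\le e^{-\theta(t-f(z))}$. The function $f(z)=\theta^{-1}\ln\mathbb E[e^{\theta T_z}]$ satisfies (6) with equality. So the question is whether a small tail forces a small exponential moment. We show that it does.

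Calls that cost nothing and make no further calls may be deleted from the outcomes. Write
$$\Delta:=S+\sum_i\mu(z_i)-\mu(z)$$
for the change in the conditional expected cost that one step causes.

**Theorem 3.** *Consider any PRR with at most $r\ge1$ calls per step, and let $t,\theta>0$.*

*(i) Suppose that all tolls lie in $[1,s]$, and put $b:=rt+s$. If*
$$\Pr[T_z>t]\le\frac{e^{-\theta b}}{e\,r\,b}\quad\text{for all }z,$$
*then $\mathbb E[e^{\theta T_z}]\le4e^{\theta t}$ for all $z$.*

*(ii) Suppose that every recursion tree has at most $N$ vertices, that $\Delta\le s$, and that every $T_z$ has variance at most $t^2$. Put $b:=2rt+s$. If*
$$\Pr[T_z-\mu(z)>t]\le\frac{e^{-\theta b}}{2eN^2}\quad\text{for all }z,$$
*then $\mathbb E[e^{\theta(T_z-\mu(z))}]\le4e^{2\theta t}$ for all $z$.*

For a size-based PRR, $Z$ can be the set of sizes up to $n$. The hypothesis is then a bound for the worst input of size at most $n$.

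The proof cuts the tree into blocks of comparable weight. Give each vertex a real *weight* that depends only on its instance and its outcome. An *exploration* of a truncated tree expands the root and then further pending calls, one at a time. It bases its choices, including when to stop, on the outcomes seen so far. Its *value* is the total weight of the expanded vertices. Given the course of an exploration, the subtrees of the unexpanded calls are independent and have their usual laws.

**Lemma 2.** *Suppose that each step makes at most $r$ calls and that all weights are at most $s\ge0$. Let $\tau>0$, $b:=r\tau+s$ and $m\ge1$. Assume the following.*

- *(L1) A finite connected set of vertices of total weight at most $b$ makes at most $m$ calls.*
- *(L2) For every instance and every exploration, the value exceeds $\tau$ with probability at most $e^{-\theta b}/(em)$.*

*Then the total weight $X$ of any truncated tree satisfies $\mathbb E[e^{\theta X}]\le4e^{\theta\tau}$.*

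*Proof.* Working upward from the leaves, define
$$R_v:=\operatorname{weight}(v)+\sum_{c\text{ a child of }v}R_c\,\mathbf 1[R_c\le\tau].$$
Call $v$ *full* if $R_v>\tau$. This property depends only on the subtree at $v$. We always have $R_v\le b$.

The *block* of $v$ consists of $v$ and the descendants reachable from it without entering another full vertex. Its weight is $R_v$. The blocks of the root and of the full vertices partition the tree. So if $H$ is the number of full vertices, then $X\le\tau+bH$. With $x:=e^{\theta b}$, it suffices to show that $\mathbb E[x^H]\le4$.

For $J\subseteq\{1,\dots,\lfloor m\rfloor\}$, let $\mathcal E_J$ be the following exploration. It expands the root and numbers the calls $1,2,\dots$ in the order in which they are created. It goes through them in this order and expands call $j$ unless $j\in J$. Let $V_J$ be its value, and let $G_J$ be the event that every number in $J$ gets assigned. On $G_J$, let $v_j$ be the skipped call with number $j\in J$, and let $H_j$ be the number of full vertices in its subtree.

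Now fix a realization of the tree. Run the same procedure, but skip exactly the full calls. This expands the block of the root, so by (L1) it assigns at most $m$ numbers. It therefore coincides with $\mathcal E_J$, where $J$ is the set of skipped numbers. For this $J$, the event $G_J$ holds, every $v_j$ is full, $V_J=R_{\rm root}$, and $H=\mathbf 1[\text{root full}]+\sum_{j\in J}H_j$. Summing over all $J$, we obtain
$$x^H\mathbf 1[\text{root full}]\le x\sum_J\mathbf 1[G_J,\ V_J>\tau]\prod_{j\in J}x^{H_j}\mathbf 1[v_j\text{ full}],\tag{7}$$
$$x^H\mathbf 1[\text{root not full}]\le\sum_J\mathbf 1[G_J]\prod_{j\in J}x^{H_j}\mathbf 1[v_j\text{ full}].\tag{8}$$

We claim that $\mathbb E[x^H\mathbf 1[\text{root full}]]\le1/m$ for every instance, and we use induction on the truncation depth. For a fixed $J$, condition on the course of $\mathcal E_J$. The subtrees at the $v_j$ are independent and have smaller truncation depth. So the product in (7) has conditional mean at most $m^{-|J|}$. By (L2),
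$$\mathbb E\big[x^H\mathbf 1[\text{root full}]\big]\le x\cdot\frac{e^{-\theta b}}{em}\sum_Jm^{-|J|}\le\frac1{em}\Big(1+\frac1m\Big)^m\le\frac1m .$$
This includes the base case, in which only $J=\emptyset$ contributes. In the same way, (8) has mean at most $e$. Hence $\mathbb E[x^H]\le e+1/m\le4$. ∎

*Proof of Theorem 3.* (i) Use the tolls as weights, with $\tau=t$ and $m=rb$. A set of weight at most $b$ has at most $b$ vertices, which gives (L1). The value of an exploration is at most $T_z$, which gives (L2). Apply Lemma 2 and let the truncation depth tend to infinity.

(ii) Use $\Delta$ as the weight, with $\tau=2t$ and $m=N$. Then (L1) is immediate. By telescoping, an exploration of value $V$ satisfies $T_z-\mu(z)=V+Y$, where $Y$ is the sum of the centered costs of the unexpanded calls. Given the exploration, $Y$ has mean $0$ and variance at most $Nt^2$. By Cantelli's inequality, $Y>-t$ has conditional probability at least $1/(N+1)\ge1/(2N)$. Hence
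$$\Pr[V>2t]\le2N\,\Pr[T_z-\mu(z)>t]\le e^{-\theta b}/(eN),$$
which is (L2). The $N$-truncated tree is the whole tree, and its weight is $T_z-\mu(z)$. ∎

**Corollary 2 (Completeness).** *In the setting of (i), suppose that $\Pr[T_z>t]\le\varepsilon$ for all $z$, where $0<\varepsilon\le(2erb)^{-2}$. Then rule (6) proves*
$$\Pr[T_z\ge(2r+1)t+2s]\le\varepsilon\quad\text{for all }z.$$
*In the setting of (ii), suppose that $\Pr[T_z-\mu(z)>t]\le\varepsilon$ for all $z$, where $0<\varepsilon\le(4eN^2)^{-2}$. Then rule (6) proves*
$$\Pr[T_z-\mu(z)\ge(4r+2)t+2s]\le\varepsilon\quad\text{for all }z.$$

*Proof.* Choose $\theta$ with $e^{-\theta b}=erb\,\varepsilon$ in the first case, and with $e^{-\theta b}=2eN^2\varepsilon$ in the second. Take $f(z)=\theta^{-1}\ln\mathbb E[e^{\theta T_z}]$. By Theorem 3, the rule gives the bound $4e^{-2\theta b}\le\varepsilon$ at the stated threshold. ∎

So in the high-probability range, any further loss in a method based on (6) comes from its templates or its estimates. The rule itself loses only the stated constant factors.

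**Example 4 (The polynomial factor is needed).** Let a single instance pay $1$ and then make either no call or two calls to itself, each with probability $1/2$. This is a critical branching process. It has $\Pr[T>t]\asymp t^{-1/2}$ and no finite exponential moment. So the factor $1/(erb)$ in (i) cannot be replaced by a large multiple of $b^{-1/2}$. ∎

## 5 An Algorithmic Approach

For size-based PRRs we now replace (1) by explicit formulas. Assume that $\sum_ih_i(m)^\beta\le m^\beta$ for some $\beta>0$ and all $m$. Alternatively, assume at most one call per step and put $\beta:=0$. The procedure has three steps.

1. Let $\delta_m:=1-\max_ih_i(m)/m$ be the *drop* of the largest call. Compute $d_m(q)$, the mean of $\delta_m$ over its lowest $e^{-q}$ fraction. Equivalently, $d_m(q)$ is the minimum mean of $\delta_m$ under a density bounded by $e^q$.
2. Put $g(m):=a(m)/d_m(\theta a(m))$ for $m\ge c_p$, and $g(m):=0$ otherwise.
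3. For the input size $n\ge c_p$ and $0<\eta<1$, compute
$$U:=2n^\beta\int_{1/2}^n\frac{\bar g(y)}{y^{\beta+1}}\,dy\qquad\text{and}\qquad L_\eta:=\eta\min_{(1-\eta)n\le m\le n}g(m),$$
where $\bar g(y):=\max\{g(m):y\le m\le\min(2y,n)\}$.

**Theorem 4.** *We have $M_\theta(n)\le U$. If $(1-\eta)n\ge c_p$, then for all $t\ge0$,*
$$(1-t/L_\eta)\,e^{-\theta t}\le\Pr[T_n>t]\le e^{-\theta(t-U)}.$$

*Proof.* For the upper bounds we may assume $U<\infty$. Put $G(0):=0$ and, for $1\le m\le n$,
$$G(m):=2\int_{1/2}^m\bar g(y)\,y^{-\beta-1}dy .$$
Let $u(m):=m^\beta G(m)$ and $u(0):=0$. Take $c_p\le m\le n$ and an outcome with largest call $h$. Then $\sum_iu(h_i)\le m^\beta G(h)$. Since $\bar g\ge g(m)$ on $[m/2,m]$,
$$u(m)-\sum_iu(h_i)\ge2m^\beta\int_{\max(h,m/2)}^m\frac{g(m)}{m^{\beta+1}}\,dy=2g(m)\min\{\delta_m,\tfrac12\}\ge g(m)\,\delta_m .$$
So $u$ is monotone. Under any tilt, the right side has mean at least $g(m)\,d_m(\theta a(m))=a(m)$. Thus $u$ is a certificate on $\{0,\dots,n\}$ with $u(n)=U$, and Theorem 1 applies.

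For the lower bound, follow the largest call, and at each step use the tilt that minimizes the mean drop. Call the resulting law $Q$. Stop if the size falls below $(1-\eta)n$. Otherwise stop if the next toll would bring the total above $t$. This takes a bounded number of steps, and their tolls sum to at most $t$.

A step at size $m$ has mean drop $a(m)/g(m)\le\eta\,a(m)/L_\eta$. So the sum of the drops has $Q$-mean at most $\eta t/L_\eta$. The size can fall below $(1-\eta)n$ only if this sum exceeds $\eta$, which has $Q$-probability at most $t/L_\eta$. Every other stopped history forces $T_n>t$, and its $Q$-probability is at most $e^{\theta t}$ times its true probability. ∎

When the top of the recursion dominates, the tail depends only on the first split, whatever its law.

**Corollary 3.** *Let $a(m)=m^\gamma$ with $\gamma>\beta$. Let $n\ge2c_p$, $q>0$ and $x:=1/d_n(q)<\infty$. Suppose that for some $K\ge1$,*

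- *$d_m(q)\ge d_n(q)/K$ for $c_p\le m\le n$, and*
- *$d_m(q)\le Kd_n(q)$ for $n/2\le m\le n$.*

*Then there are constants $c,C>0$, depending only on $K,\beta,\gamma$, such that*
$$\Pr[T_n>Cxn^\gamma]\le e^{-qx}\le2\Pr[T_n>cxn^\gamma].$$

*Proof.* The function $d_m$ is non-increasing. For $\theta=q/n^\gamma$ we get $g(m)\le Kxm^\gamma$, so $U\le2^{\gamma+1}Kxn^\gamma/(\gamma-\beta)$. Apply the upper bound at $t=U+xn^\gamma$.

For $\theta=2^\gamma q/n^\gamma$ we get $L_{1/2}\ge xn^\gamma/(2^{\gamma+1}K)$. Apply the lower bound at $t=xn^\gamma/(2^{\gamma+2}K)$. ∎

## 6 Results on Benchmarks

The table lists two-sided estimates of the rate as $n\to\infty$. The recurrences are defined, and the entries proved, in Appendix A.

| Recurrence | Threshold $t$ | Rate $I(t)$ | Range |
|---|---|---|---|
| QuickSelect | $xn$ | $(1+o(1))\,x\ln x$ | $1\ll x\ll n$ |
| Median-of-$(2k+1)$ QuickSort | $xn$ | $(k+1+o(1))\,x\ln x$ | $\ln n\ll x\ll n$ |
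| Catalan splits, toll $n^\gamma$, $\gamma>\frac12$ | $t$ | $\Theta(t^2/n^{2\gamma+1})$ | $Cn^{\gamma+1/2}\le t\le cn^{\gamma+1}$ |
| Span of QuickSort, toll $\ln n$ | $x\ln^2n$ | $(1+o(1))\,x\ln x\,\ln n$ | $1\ll x\le n^{o(1)}$ |
| Seidel's LP in dimension $D\ge2$ | $xn$ | $\Theta(x\ln^{(D-1)}x)$ | $\ln n\le x\le\sqrt n$ |

The first two rows serve as a check against the exponents known from custom analysis [2, 9, 18]. At $t=\alpha n\ln n$ with a large constant $\alpha$, the same calculation gives QuickSort the rate $\Theta(\alpha\ln n\ln\ln n)$. This includes the factor $\ln\ln n$ that [22] misses.

The third row is a finite-$n$ counterpart of the tails of the limit laws in [7]. In the fourth row, the bound of [23] has rate $\Theta(x\ln n)$. The last row uses Theorem 3. We have not found the last two rows in the literature.

## 7 Related Work

***Karp's Cookbook.*** Karp [12] replaces a single random call by its mean and solves the resulting deterministic recurrence. For several calls he assumes that $\mu$ is monotone and proves $\Pr[T\ge(1+x)\mu]\le e^{-x}$. Chaudhuri and Dubhashi [5] weaken the assumptions for a single call. Karpinski and Zimmermann [13] and Tassarotti [23] treat span and work. The weight $w$ in Theorem 2 is taken from [23]. Our rule replaces the mean by a conditional mean, which lets it use the whole distribution and give lower bounds.

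***Custom Analysis.*** Sharp tail estimates are known for QuickSort [6, 18], for QuickSelect [9], and for classes of distributional fixed-point equations [2, 8, 10, 11]. Goldie and Grübel [8] obtain lower bounds by forcing a run of small drops, and the lower bound in Theorem 4 refines this idea. Hitczenko and Wesołowski [11] cut specific laws at a quantile of order $e^{-\theta a}$ when they bound exponential moments. Hitczenko [10] proves an upper bound matching that of [8] in form. This is the closest precursor of Corollary 3, and it concerns single-call fixed-point equations.

***Probabilistic Programs.*** Exponential supermartingales underlie [22, 24] and the drift theorems with tail bounds in [16]. These are sufficient conditions, and Theorem 3 supplies a converse. Tails of finite probabilistic pushdown systems are studied in [3, 4], where the system is fixed and the threshold grows. Our bounds are uniform in both.

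***Techniques.*** For deterministic tolls, (1) is a nested conditional value-at-risk [20] with a state-dependent level. Inequality (4) is a form of the dual formula of Rockafellar and Uryasev [19]. Step (5) adapts an inequality for life distributions that are new better than used in expectation [17]. For a single call, the passage from a uniform bound to exponential moments is the idea of Khas'minskii's lemma [14]. Lemma 2 carries it over to branching, using a standard bottom-up partition of trees (cf. [15]). The integral in Theorem 4 has the shape of the Akra–Bazzi formula [1].

## Appendix A: Details in Section 6

Constants $c,C>0$ may change from line to line. They depend only on the fixed parameters $k$, $\gamma$ and $D$.

### A.1 QuickSelect and QuickSort

Median-of-$(2k+1)$ QuickSort has toll $n$ and $c_p=\max\{2,2k+1\}$. It calls $i$ and $n-1-i$ with probability $\binom ik\binom{n-1-i}k/\binom n{2k+1}$. QuickSelect has the same drop as the case $k=0$.

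Put $\kappa:=k+1$. If $j$ is the smaller part, then $\delta_n=(j+1)/n$, and $\Pr[j=i]\asymp(i+1)^k/n^\kappa$ for $k\le i\le(n-1)/2$. Hence
$$d_n(q)\asymp\max\{e^{-q/\kappa},1/n\}.\tag{9}$$

Write $\theta=\kappa\lambda/n$. By (9) and convexity, $g(m)\le Cm(1+e^\lambda m/n)$ for $m\le n$. So $U\le Cn(1+e^\lambda)$ for QuickSelect, where $\beta=0$, and $U\le Cn(\ln n+e^\lambda)$ for QuickSort, where $\beta=1$. Take $e^\lambda=x/\ln x$. In the stated ranges $U=o(t)$, so $I(t)\ge(\kappa-o(1))\,x\ln x$. If $x=\alpha\ln n$ with a large constant $\alpha$, we still have $U\le t/2$ for large $n$.

Conversely, fix $\eta$ and let $(1-\eta)\lambda=\ln(Kx)$. Since $x=o(n)$, (9) gives $L_\eta\ge c\,\eta(1-\eta)Kxn$ for large $n$. This is at least $2t$ for a large constant $K$. Thus $I(t)\le\kappa x\ln(Kx)/(1-\eta)+\ln2$. Now let $\eta\to0$.

### A.2 Catalan Splits

Here $c_p=1$. The calls are $i$ and $n-1-i$ with probability $\mathrm{Cat}_i\,\mathrm{Cat}_{n-1-i}/\mathrm{Cat}_n$, where $\mathrm{Cat}_i\asymp4^i(i+1)^{-3/2}$ is the Catalan number. So $Y:=n\delta_n$ satisfies $\Pr[Y=i]\asymp i^{-3/2}$ for $1\le i\le(n+1)/2$.

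Let $q\le1$ and $1\le K\le n$. Under a density bounded by $e^q$, the mean of $Y$ is at least
$$K-e^q\,\mathbb E[(K-Y)_+]\ge\mathbb E[\min(Y,K)]-2qK\ge c\sqrt K-2qK .$$
Choose $\sqrt K=\min\{\sqrt n,c/(4q)\}$ if $q$ is small, and use $Y\ge1$ otherwise. This gives $n\,d_n(q)\ge c\min\{\sqrt n,1/q\}$ for all $q>0$.

In the other direction, let $q\le1$ and $K=C/q^2$ with $C$ large. Then $\Pr[Y>K]\le q/2\le1-e^{-q}$, so conditioning on $Y\le K$ is admissible. It gives $n\,d_n(q)\le C/q$.

It follows that $g(m)\le C(m^{\gamma+1/2}+\theta m^{2\gamma+1})$, and that $g(m)\ge c\,\theta m^{2\gamma+1}$ if $\theta m^\gamma\le1$. With $\beta=1$ and $\gamma>1/2$ we get
$$U\le C(n^{\gamma+1/2}+\theta n^{2\gamma+1}),\qquad L_{1/2}\ge c\,\theta n^{2\gamma+1}\quad\text{if }\theta n^\gamma\le1 .$$
Take $\theta=K't/n^{2\gamma+1}$. In the stated range, a small constant $K'$ gives $U\le t/2$, and a large one gives $L_{1/2}\ge2t$. Theorem 4 yields both bounds.

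### A.3 The Span of QuickSort

The splits are those of Example 1, and the toll is $\ln n$. Consider the single-call recurrence that follows the larger part. By Proposition 1, its $M_\theta$ is non-decreasing. So it also solves the parallel version of (1), and Theorem 2 applies with $u=M_\theta$ and $w(n)=n+1$.

Write $\theta=\lambda/\ln n$ and assume $\theta\le1$. By (9), $g(m)\asymp m^\theta\ln m$. Theorem 4 with $\beta=0$ gives $M_\theta(n)\le Ce^\lambda\ln^2n$. Taking $e^\lambda=x/\ln x$ shows that $I(t)\ge(1-o(1))\,x\ln x\ln n$.

For the converse, fix $\eta$ and use the tilts that minimize the mean drop. At sizes $m\ge3$ we have $\delta_m\le2/3$, so $\delta_m\ge\frac12\ln\frac1{1-\delta_m}$. Hence the drops at sizes $m\ge n^{1-\eta}$ sum to at least $\frac\eta2\ln n$. Each toll equals $g(m)$ times the mean drop, so
$$M_\theta(n)\ge c\,\eta(1-\eta)\,e^{(1-\eta)\lambda}\ln^2n .$$
Let $(1-\eta)\lambda=\ln(Kx)$ with a large constant $K$. Then $M_\theta(n)\ge2t$, so $I(t)\le x\ln(Kx)\ln n/(1-\eta)+\ln2$. Both choices of $\lambda$ satisfy $\theta\le1$, because $\ln x=o(\ln n)$. Now let $\eta\to0$.

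### A.4 Seidel's Linear Programming Algorithm

We analyze the standard recurrence for the algorithm of [21], with factors that depend on the dimension suppressed. The instances are pairs $(m,k)$ with $1\le m\le n$ and $1\le k\le D$, and the input is $(n,D)$. Each step pays $1$ and calls $(m-1,k)$. If $k\ge2$, it also calls $(m-1,k-1)$ with probability $\pi_{m,k}:=\min\{1,k/m\}$. Calls with first entry $0$ are omitted.

By induction, the cost is stochastically non-decreasing in $m$ and in $k$. So $(n,D)$ is the worst instance. Let $\Lambda_k(m):=\ln\mathbb E[e^{\theta T_{(m,k)}}]$, $\Lambda_k(0):=0$ and $\sigma:=\theta n$. Then $\Lambda_1(m)=\theta m$, and for $k\ge2$,
$$\Lambda_k(m)=\theta m+\sum_{j=1}^m\ln\Big(1+\pi_{j,k}\big(e^{\Lambda_{k-1}(j-1)}-1\big)\Big).\tag{10}$$

*Lower bound on the rate.* Put $\lambda_1:=\sigma$ and $\lambda_k:=\sigma+ke^{\lambda_{k-1}}$. Since $e^{\lambda j/n}-1\le(j/n)e^\lambda$ for $j\le n$, induction in (10) gives $\Lambda_k(m)\le\lambda_km/n$.

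Let $A:=\ln(D+1)$. We have $\lambda_k\le(D+1)e^{\lambda_{k-1}}$, and hence $\lambda_k+2A\le e^{\lambda_{k-1}+2A}$. So $\sigma=\ln^{(D-1)}x-2A$ gives $\lambda_D\le x$. By Markov's inequality,
$$I(t)\ge\sigma x-x=(1-o(1))\,x\ln^{(D-1)}x .$$

*Upper bound on the rate.* Keep only the terms $j>m/2$ in (10), and use $\pi_{j,k}\ge1/m$ and $\ln(1+y)\ge\frac12\min\{y,1\}$. This gives
$$\Lambda_k(m)\ge\tfrac14\min\big\{m,\ e^{\Lambda_{k-1}(\lfloor m/2\rfloor)}-1\big\}.\tag{11}$$
Take $\sigma=2^{D+1}\ln^{(D-1)}x$ and $n_k:=\lfloor n/2^{D-k}\rfloor$. Then $\Lambda_1(n_1)\ge2\ln^{(D-1)}x$. For large $n$, (11) gives inductively $\Lambda_k(n_k)\ge2\ln^{(D-k)}x$ for all $k\le D-1$. One more application, with $x\le\sqrt n$, gives
$$\Lambda_D(n)\ge(x^2-1)/4>\theta t+\ln4 .$$

So the conclusion of Theorem 3(i) fails, with $r=2$, $s=1$ and $b=2t+1\le3t$. Its hypothesis must therefore fail at some instance, and hence at the worst instance $(n,D)$. This means
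$$I(t)\le3\sigma x+\ln(6et).$$
Since $\ln n\le x\le\sqrt n$, the right side is $O(x\ln^{(D-1)}x)$. ∎
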